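\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\boC}{\mathcal{C}}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{claim}{Claim}
\newtheorem*{theoremA}{Theorem A}

\begin{document}
\title{Uniqueness of $f$-extremal disks by Stokes' formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Espinar and Mazet proved that, if the overdetermined problem for $\Delta u+f(u)=0$ on a Riemannian surface has a family of candidate solutions, then every solution on a topological disk belongs to that family. This follows from their main theorem, which describes the zeroes of a traceless bilinear form attached to a solution on an arbitrary bounded domain. We give an elementary proof of both statements. A one-sided version of Stokes' formula replaces conformal coordinates, the similarity principle, Bers' theorem and the Poincar\'e--Hopf theorem.

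We also obtain the candidate family of $\s^2$, for $f>0$ with $f(x)\ge xf'(x)$, from two Wronskian identities. This gives a self-contained proof that, for such $f$, the $f$-extremal disks of $\s^2$ are geodesic disks.
\end{abstract}

\noindent{\bf MSC 2020:} 35N25; 53C24.\\
{\bf Key Words:} Overdetermined problems; Hopf differential; Stokes' formula; Gauss--Bonnet formula.

\section{Introduction}

An overdetermined elliptic problem (OEP) prescribes the Dirichlet and the Neumann data at once, and only special domains are expected to carry a solution. Let $(M,g)$ be a complete connected Riemannian surface and $f:\R\to\R$ a Lipschitz function. We are concerned with
\begin{equation}\label{eq:oep}
\begin{cases}
\Delta u+f(u)=0 &\text{ in }\Omega,\\
u>0 &\text{ in }\Omega,\\
u=0 &\text{ on }\partial\Omega,\\
\langle\nabla u,\eta\rangle=\alpha &\text{ on }\partial\Omega.
\end{cases}
\end{equation}
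Here $\Omega\subset M$ is a domain, that is, a connected open set with $C^2$ boundary, $\eta$ is its outer unit normal and $\alpha<0$ is a constant. As in the main theorem of \cite{EM}, and hence in the results deduced from it, solutions are of class $C^3(\Ob)$. When one exists, $\Omega$ is said to be \emph{$f$-extremal}.

By Serrin's moving plane argument \cite{Se}, bounded $f$-extremal domains of Euclidean space are balls. The argument applies inside a hemisphere \cite{KP}, but the whole sphere contains non-rotational examples \cite{FMW}, and even contractible ones for some $f$ \cite{RSW}. For $f(x)=2x$, Souam \cite{So} classified the $f$-extremal disks of $\s^2$ by means of minimal surfaces. Espinar and Mazet proved the following, which settles the spherical form of the Berestycki--Caffarelli--Nirenberg (BCN) conjecture \cite{BCN} for a large class of $f$.

\begin{quote}
{\bf Theorem \cite{EM}.} \textit{If \eqref{eq:oep} has a family of candidate solutions, then this family contains every solution on a topological disk. In $\s^2$, the rotational solutions form such a family provided that}
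\begin{equation}\label{eq:H}\tag{$H$}
f\in C^1(\R),\qquad f(x)>0\ \text{ and }\ f(x)\ge xf'(x)\ \text{ for } x>0.
\end{equation}
\end{quote}

The models for this result are the theorems of Hopf \cite{Ho} and Nitsche \cite{Ni} on constant mean curvature spheres and disks. Following G\'alvez and Mira \cite{GM}, Espinar and Mazet subtract from the Hessian of $u$ the Hessian of the tangent candidate. Their main theorem (Theorem~A below) says that the resulting traceless form $Q$ either vanishes identically or has isolated zeroes of negative index. They derive a Cauchy--Riemann type equation in conformal coordinates, apply the similarity principle at interior zeroes, and adapt that principle to boundary zeroes. Bers' theorem handles the case $Q\equiv0$. Uniqueness follows by doubling the disk and applying the Poincar\'e--Hopf theorem.

Related works also begin by expanding the relevant object at each of its zeroes. The closest one is Mira's \cite{Mi}, on fully nonlinear equations in the plane; it uses Bers' theorem and assumes that the solution extends beyond $\partial\Omega$. For surfaces, see \cite{ACT} and the recent papers \cite{AR,LX}, which rest respectively on the similarity principle and on the Hartman--Wintner theorem.

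The proof given here needs no such expansion. Where $Q\ne0$, let $\pm e^{2h}$ be its eigenvalues and $\omega$ the connection form of its eigenframe. The PDE implies that $\omega+*dh$ is bounded, so $dh\wedge\omega$ is bounded \emph{from above}. Cutting off by a function of $h$, we find that $\omega$ satisfies Stokes' formula as an inequality, whatever the zero set of $Q$ may be. Together with the Gauss--Bonnet formula, this proves uniqueness on disks. With a logarithmic weight, the same inequality bounds the number of zeroes and their indices, and it treats interior and boundary zeroes together. The case $Q\equiv0$ reduces to uniqueness for an ODE. In $\s^2$, two Wronskian identities replace the maximum principle arguments of \cite{EM}.

The statements, the form $Q$, the differential inequality it satisfies and the map $F$ of Section~\ref{sec:example} are due to Espinar and Mazet. The map $\Gamma$ of Section~\ref{sec:family} and the splitting \eqref{eq:split} appear in both \cite{EM} and \cite{Mi}. Our use of Stokes' formula is akin to the classical Bochner-type proof that $\s^2$ has no nonzero holomorphic differentials, and to the Jacobian estimates by which Kangasniemi, Onninen and Zhu \cite{KO,KOZ} obtain Liouville theorems. No result of these papers is used.

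Section~\ref{sec:family} defines candidate families and Section~\ref{sec:example} constructs the one of $\s^2$. Section~\ref{sec:main} contains the main theorem, its applications and its proof; this proof does not depend on Section~\ref{sec:example}.

\section{Candidate families}\label{sec:family}

The $1$-jet $ju(x)=(x,\nabla u(x),u(x))$ of a solution to \eqref{eq:oep} maps $\Ob$ into
$$
N=\{(x,w,a)\ |\ x\in M,\ w\in T_xM,\ a\ge0,\ (w,a)\ne(0,0)\}.
$$

\begin{defn}\label{def:family}
A \emph{family of candidate solutions} is a set $\boC$ of solutions $v$ to \eqref{eq:oep}, each with its own domain $\Omega_v$ and its own negative Neumann constant, such that
\begin{itemize}
\item[(a)] for every $\xi=(x,w,a)\in N$, exactly one element $v=v_\xi$ of $\boC$ satisfies $x\in\Ob_v$ and $jv(x)=\xi$;
\item[(b)] the map $\Gamma(\xi)=\nabla^2v_\xi(x)$ is $C^1$ on $N$.
\end{itemize}
The candidates with Neumann constant $\alpha$ form the subset $\boC_\alpha$.
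\end{defn}

A family in the sense of \cite[Definition 2.2]{EM} has these properties: items (a)--(d) there give our (a), and the smoothness required there implies (b). By the uniqueness in (a),
\begin{equation}\label{eq:system}
\nabla^2v=\Gamma\circ jv\quad\text{on }\Ob_v,\qquad\text{for every }v\in\boC.
\end{equation}

\section{The rotational example}\label{sec:example}

\begin{proposition}\label{prop:family}
If $M=\s^2$ and $f$ satisfies \eqref{eq:H}, the rotationally symmetric solutions on geodesic disks form a family of candidate solutions.
\end{proposition}

The profile $U=U_t$ of such a solution, with central value $t>0$, solves
\begin{equation}\label{eq:ode}
(\sin\rho\;U')'=-\sin\rho\;f(U),\qquad U(0)=t,\quad U'(0)=0.
\end{equation}
This is the Volterra equation $U(\rho)=t-\int_0^\rho k(\rho,s)f(U(s))\,ds$, whose kernel $k(\rho,s)=\int_s^\rho\frac{\sin s}{\sin r}\,dr$ is bounded for $\rho$ away from $\pi$. Picard iteration gives a unique solution, which is $C^1$ in $t$ and continues in $[0,\pi)$ as long as it stays bounded. We extend it evenly in $\rho$. The formulas
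$$
\frac{U'(\rho)}{\sin\rho}=-\int_0^1\frac{\rho\sin(s\rho)}{\sin^2\rho}\,f(U(s\rho))\,ds,
\qquad U''=-f(U)-\cot\rho\;U'
$$
show that $U$, $U'$, $\cot\rho\;U'$ and $U''$ are $C^1$ in $(t,\rho)$, also at $\rho=0$, where the last two equal $-f(t)/2$.

For $\rho>0$, and as long as $U>0$, the function $-\sin\rho\;U'$ is positive and increasing. Since $1/\sin\rho$ is not integrable at $\pi$, $U$ decreases to a first zero $r_t<\pi$, and $U'(r_t)<0$. Set $Y=\partial_tU$ and $W=YU''-Y'U'$.

\begin{lemma}\label{lem:wronskian}
On $[0,r_t]$ we have $Y\ge U/t$ and $W<0$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:ode} and its derivatives in $t$ and in $\rho$ give
$$
\big(\sin\rho\,(UY'-U'Y)\big)'=\sin\rho\;Y\,\big(f(U)-Uf'(U)\big),\qquad
(\sin\rho\;W)'=\frac{YU'}{\sin\rho}.
$$
By the first identity and \eqref{eq:H}, the quotient $Y/U$, which starts at $1/t$, is nondecreasing as long as it is positive. Hence $Y\ge U/t$. The right side of the second identity is then negative on $(0,r_t)$, so $W<0$ on $(0,r_t]$. Finally, $W(0)=-f(t)/2<0$.
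\end{proof}

In particular $\partial_tr_t=-(Y/U')(r_t)\ge0$ and $\partial_t(U_t/t)\ge0$, so $U_t\ge tU_1$ on $[0,r_1]$ for $t\ge1$.

\begin{lemma}\label{lem:F}
The map $F(t,\rho)=(U_t(\rho),U_t'(\rho))$ is a $C^1$ diffeomorphism from $\{t>0,\ |\rho|\le r_t\}$ onto $\{(a,y)\ne(0,0)\ |\ a\ge0\}$.
\end{lemma}

\begin{proof}
The Jacobian of $F$ is $W\ne0$, so only bijectivity is in question. Fix $a\ge0$. For $t>a$, define $\rho_t\in(0,r_t]$ by $U_t(\rho_t)=a$, and put $y(t)=-U_t'(\rho_t)$. As $F(t,0)=(t,0)$ and $U$ is even, it suffices to show that $y$ is a bijection from $(a,\infty)$ onto $(0,\infty)$. We have $dy/dt=(W/U')(\rho_t)>0$, and it remains to find the two limits.

For $t\le a+1$ we have $\rho_t\le r_{a+1}<\pi$, so $\sin\rho\le C\sin\rho_t$ on $[0,\rho_t]$ with $C$ independent of $t$. Multiplying \eqref{eq:ode} by $\sin\rho\;U'$ and integrating gives $y(t)^2\le2C^2\int_a^tf$. Thus $y(t)\to0$ as $t\to a$.

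Now fix $c\in(0,r_1)$. For large $t$ we have $U_t(c)\ge tU_1(c)>a$, so $\rho_t>c$. On $[c,\rho_t]$ we have $\sin\rho\,|U'|\le y(t)\sin\rho_t$ and $\sin\rho\ge\sin c\,\sin\rho_t$, whence $|U'|\le y(t)/\sin c$. Therefore $tU_1(c)-a\le\pi y(t)/\sin c$, and $y(t)\to\infty$ as $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:family}]
The $C^2$ function $v=U_t(d(p,\cdot))$ satisfies \eqref{eq:oep} on the disk of center $p$ and radius $r_t$. Its jet at $x$ is $(x,w,a)$ exactly when $(t,d(p,x))=F^{-1}(a,-|w|)$ and, if $w\ne0$, the vector $w$ points towards $p$. This determines $t$ and $p$, which proves (a).

The Hessian of $v$ has radial eigenvalue $U''$ and angular eigenvalue $\cot\rho\;U'$. Hence
$$
\Gamma(x,w,a)=b_1(a,|w|)\,g+b_2(a,|w|)\,\frac{w\otimes w}{|w|^2},
$$
where $b_1=(\cot\rho\;U')\circ F^{-1}$ and $b_2=(U''-\cot\rho\;U')\circ F^{-1}$ are $C^1$ and even in $y$. So the first term is $C^1$. Along $y=0$ the function $b_2$ vanishes, and by evenness so does $db_2$. Since $w\otimes w/|w|^2$ is bounded with derivatives $O(1/|w|)$, the second term and its derivatives tend to $0$ with $w$, locally uniformly. This proves (b). Lastly, $v$ is $C^3$ because $\nabla^2v=\Gamma\circ jv$.
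\end{proof}

\section{The main theorem and its applications}\label{sec:main}

A curve is a \emph{line of curvature} of a symmetric bilinear form if its tangent is everywhere an eigenvector. For $p\in\Ob$, let $B_r(p)$ be the closed geodesic disk of radius $r$ and $S_r=\Ob\cap\partial B_r(p)$, positively oriented. The \emph{index} of a line field at an isolated singularity $p$ is the limit, as $r\to0$, of $1/2\pi$ times the angle by which the field turns along $S_r$ relative to a smooth frame. For $p\in\Omega$ this is the usual index. For $p\in\partial\Omega$ and the fields below, it is half of the index obtained by doubling across the boundary as in \cite{Ch,EM}.

\begin{theoremA}[Espinar--Mazet]
Let $f$ be Lipschitz, and let $u\in C^3(\Ob)$ solve \eqref{eq:oep} on a bounded domain $\Omega\subset M$. Suppose that there is a family of candidate solutions $\boC$. Then
$$
Q=\nabla^2u-\Gamma\circ ju
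$$
is a $C^1$ traceless symmetric bilinear form on $\Ob$ with the following properties.
\begin{enumerate}
\item The zeroes of $Q$ are the points where $u$ has contact of order at least $2$ with a candidate.
\item $Q\equiv0$ if and only if $u\in\boC_\alpha$.
\item If $Q\not\equiv0$, then $Q$ has finitely many zeroes in $\Ob$. Away from them its null directions form two $C^1$ line fields, which have negative index at every zero. Moreover, $\chi(\Ob)\le0$.
\item $\partial\Omega$ is a line of curvature of $Q$.
\end{enumerate}
\end{theoremA}

If $\Omega$ is not orientable, the two line fields are defined up to order. We have added the bound on the Euler characteristic to item 3 because the proof reaches it first, before anything is known about the indices.

\subsection{Applications}

\begin{theorem}\label{th:disk}
In the setting of Theorem~A, if $\Omega$ is simply connected then $u\in\boC_\alpha$.
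\end{theorem}

\begin{proof}
Since $\chi(\Ob)>0$, item 3 gives $Q\equiv0$, and item 2 applies.
\end{proof}

With Proposition~\ref{prop:family}, this yields:

\begin{corollary}[BCN conjecture in $\s^2$ under \eqref{eq:H}]
If $f$ satisfies \eqref{eq:H} and $u$ solves \eqref{eq:oep} on a topological disk $\Omega\subset\s^2$, then $\Omega$ is a geodesic disk and $u$ depends only on the distance to its center.
\end{corollary}

As observed in \cite{EM}, this covers harmonic domains ($f\equiv1$) and the Schiffer problem for the first Dirichlet eigenvalue ($f(x)=\lambda x$, $\lambda>0$). It also covers $f(x)=x-x^3$. In that case $\max u<1$ by the strong maximum principle, and $f$ can be modified above $\max u$ so that $f(x)/x$ stays positive and nonincreasing.

\subsection{Proof of Theorem A}

The form $Q$ is $C^1$ by Definition~\ref{def:family}(b). If $v=v_{ju(x)}$ is the candidate tangent to $u$ at $x$, then $Q_x=\nabla^2(u-v)(x)$, whose trace is $f(v(x))-f(u(x))=0$. No other candidate is tangent to $u$ at $x$, so item 1 holds.

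Let $\tau$ be a unit tangent to $\partial\Omega$ at $x$. Since $|\nabla u|$ is constant on $\partial\Omega$, we have $\nabla^2u(\tau,\nabla u)=0$. The tangent candidate $v$ vanishes at $x$, so $\partial\Omega_v$ passes through $x$ with the same tangent, and $\nabla^2v(\tau,\nabla v)=0$ likewise. Hence $Q(\tau,\eta)=0$, which is item 4. We turn to item 2.

\begin{claim}
$Q\equiv0$ if and only if $u\in\boC_\alpha$.
\end{claim}

\begin{proof}
If $u\in\boC_\alpha$, then $Q\equiv0$ by \eqref{eq:system}. Conversely, suppose that $Q\equiv0$, fix $x_0\in\Omega$ and let $v=v_{ju(x_0)}$. Let $E$ be the component of $\Omega\cap\Omega_v$ containing $x_0$. Along any smooth path $\gamma$ in $E$ issuing from $x_0$, the pairs $(w,a)=(\nabla u,u)$ and $(\nabla v,v)$ both solve the ODE
$$
\langle\nabla_{\gamma'}w,\cdot\rangle=\Gamma(\gamma,w,a)(\gamma',\cdot),\qquad a'=\langle w,\gamma'\rangle,
$$
with the same initial value. As $\Gamma$ is $C^1$, $u=v$ on $E$, hence on $\overline E$. Each function is positive in its domain and zero on the boundary, so a point of $\overline E$ lies in $\Omega$ if and only if it lies in $\Omega_v$. Thus $E$ is open and closed in both domains. Therefore $\Omega=\Omega_v$ and $u=v$.
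\end{proof}

Item 3 uses the PDE only through the next estimate. We write $K$ for the Gauss curvature of $g$.

\begin{claim}\label{cl:div}
There is a constant $C$ such that $|\dv Q|\le C|Q|$ on $\Ob$.
\end{claim}

\begin{proof}
By continuity, it is enough to consider $x_0\in\Omega$. Let $v=v_{ju(x_0)}$ and $\phi=u-v$. By \eqref{eq:system}, near $x_0$,
\begin{equation}\label{eq:split}
Q=\nabla^2\phi-(\Gamma\circ ju-\Gamma\circ jv).
\end{equation}
At $x_0$ we have $\phi=0$, $d\phi=0$ and $\nabla^2\phi=Q$. Since $f$ is Lipschitz, $\Delta\phi=O(|\phi|)=O(d(x_0,\cdot)^2)$. So the Ricci identity $\dv\nabla^2\phi=d\Delta\phi+K\,d\phi$ shows that the first term has zero divergence at $x_0$.

The maps $ju$ and $jv$ agree at $x_0$, and their differentials there differ only in the $w$ component, by $\nabla^2\phi=Q$. By the chain rule, the derivative of the second term at $x_0$ is at most a constant times $|D_w\Gamma|\,|Q|$. Finally, $D_w\Gamma$ is bounded on the compact set $ju(\Ob)$.
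\end{proof}

The main tool is the following lemma. We call a $1$-form $\beta$ \emph{admissible} if locally $\beta=\beta_0+d\vartheta$, where the form $\beta_0$ and the function $\vartheta$ are $C^1$; then $d\beta=d\beta_0$. Stokes' formula holds for the product of such a form with a compactly supported $C^1$ function, by a partition of unity and $C^1$ approximation of $\vartheta$. The Hodge star is normalized by $dh\wedge*dh=|dh|^2dA$.

\begin{lemma}[One-sided Stokes formula]\label{lem:stokes}
Let $D$ be a compact oriented Riemannian surface with piecewise $C^2$ boundary, and let $G$ be open in $D$. Let $h\in C^1(G)$ be such that all the sets $\{h\ge c\}$ are compact. Let $\beta$ be an admissible form on $G$ such that $\beta+*dh$, $d\beta$ and the restriction of $\beta$ to $G\cap\partial D$ are bounded. Then
$$
\int_{G\cap\partial D}\beta\ \le\ \int_Gd\beta.
$$
\end{lemma}

\begin{proof}
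If $|\beta+*dh|\le C$, then
$$
dh\wedge\beta\le\big(C|dh|-|dh|^2\big)\,dA\le\tfrac14C^2\,dA.
$$
Take a smooth function $\zeta$ on $\R$ with $\zeta=0$ on $(-\infty,0]$, $\zeta=1$ on $[1,\infty)$ and $0\le\zeta'\le4$. Then $\zeta_n=\zeta(h+n)$ has compact support in $G$, and
$$
\int_{G\cap\partial D}\zeta_n\beta-\int_G\zeta_n\,d\beta=\int_G\zeta'(h+n)\,dh\wedge\beta\le C^2\operatorname{Area}\{x\in G\ |\ h(x)\le1-n\}.
$$
The sets on the right decrease to the empty set as $n\to\infty$. On the left, $\zeta_n\to1$ and dominated convergence applies.
\end{proof}

Assume from now on that $Q\not\equiv0$. We only use Claim~\ref{cl:div} and item 4, so after lifting $Q$ to the orientation cover we may suppose that $\Omega$ is oriented. Let $Z\subset\Ob$ be the zero set of $Q$ and $G=\Ob\setminus Z$.

On $G$ the eigenvalues of $Q$ are $\pm\mu$ with $\mu>0$. There is a positive orthonormal $C^1$ frame $(e_1,e_2)$, defined up to sign, in which $Q=\operatorname{diag}(\mu,-\mu)$. Put
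$$
h=\tfrac12\log\mu,\qquad\omega=\langle\nabla e_1,e_2\rangle.
$$
Both are well defined on $G$, and the sets $\{h\ge c\}$ are compact. The form $\omega$ is admissible, since it differs from the connection form of a smooth local frame by the differential of the angle between the frames. By item 4, $e_1$ or $e_2$ is tangent to $\partial\Omega$. So, if $\kappa$ is the geodesic curvature of $\partial\Omega$,
\begin{equation}\label{eq:omega}
d\omega=-K\,dA\ \text{ in }G,\qquad\omega=\kappa\,ds\ \text{ along }G\cap\partial\Omega.
\end{equation}
From $(\nabla Q)(e_1,e_1)=-(\nabla Q)(e_2,e_2)=d\mu$ and $(\nabla Q)(e_1,e_2)=2\mu\,\omega$ we get
\begin{align*}
\dv Q(e_1)&=2\mu\,\omega(e_2)+d\mu(e_1)=2\mu\,(\omega+*dh)(e_2),\\
\dv Q(e_2)&=2\mu\,\omega(e_1)-d\mu(e_2)=2\mu\,(\omega+*dh)(e_1).
\end{align*}
Thus Claim~\ref{cl:div} says that $\omega+*dh$ is bounded, and Lemma~\ref{lem:stokes} applies to $h$ and $\omega$.

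\begin{claim}\label{cl:euler}
$Z$ has zero area, $Z\cap\partial\Omega$ has zero length, and $\chi(\Ob)\le0$.
\end{claim}

\begin{proof}
For any smooth $1$-form $\sigma$ and any $t\in\R$, the lemma also applies to $h$ and $\omega+t\sigma$. By \eqref{eq:omega}, it gives
\begin{equation}\label{eq:GB}
\int_GK\,dA+\int_{G\cap\partial\Omega}\kappa\,ds\ \le\ t\left(\int_Gd\sigma-\int_{G\cap\partial\Omega}\sigma\right).
\end{equation}
Since $t$ is arbitrary, the bracket vanishes. Taking $\sigma$ with compact support in $\Omega$, we see that the indicator function of $G$ has zero distributional gradient. As $\Omega$ is connected and $G$ is open and nonempty, $Z$ has zero area. By Stokes' formula on $\Ob$, the bracket now equals $\int_{Z\cap\partial\Omega}\sigma$. It vanishes for all $\sigma$, so $Z\cap\partial\Omega$ has zero length. By the Gauss--Bonnet formula, \eqref{eq:GB} then reads $2\pi\chi(\Ob)\le0$.
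\end{proof}

At this point Theorem~\ref{th:disk} and its corollary are proved. The last claim completes item 3. The null directions of $Q$ are the $C^1$ line fields spanned by $e_1\pm e_2$, so they have the same indices as the line field of $e_1$.

\begin{claim}
$Z$ is finite. The index of $e_1$ is at most $-1/2$ at an interior zero and at most $-1/4$ at a boundary zero.
\end{claim}

\begin{proof}
Take distinct points $p_1,\dots,p_m\in Z$. Set $\Theta_i=2\pi$ if $p_i\in\Omega$ and $\Theta_i=\pi$ if $p_i\in\partial\Omega$. Let $\psi$ be smooth away from these points and equal to $\log d_i$ near $p_i$, where $d_i=d(p_i,\cdot)$. We have $\Delta d_i=1/d_i+O(d_i)$. If $p_i\in\partial\Omega$, we also have $\langle\nabla d_i,\eta\rangle=O(d_i)$ along the $C^2$ curve $\partial\Omega$. Hence $\Delta\psi$ and $\langle\nabla\psi,\eta\rangle$ are bounded. For $D=\Ob$, Green's formula outside small disks about the $p_i$ gives in the limit
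$$
\int_{\partial D}*d\psi-\int_D\Delta\psi\,dA=\sum_i\Theta_i.
$$
Let $0<\lambda<1/2$. Since $Q$ is $C^1$, we have $\mu=O(d_i)$, so $h-\lambda\psi$ still tends to $-\infty$ at every point of $Z$. Therefore Lemma~\ref{lem:stokes} applies to $h-\lambda\psi$ and $\omega+\lambda*d\psi$. Using Claim~\ref{cl:euler} and letting $\lambda\to1/2$, we obtain
\begin{equation}\label{eq:count}
\int_{\partial D}\omega+\int_DK\,dA\ \le\ -\frac12\sum_i\Theta_i.
\end{equation}
The left side is $2\pi\chi(\Ob)$. Thus $m\le-4\chi(\Ob)$, and $Z$ is finite.

Now take a single zero $p_1$ and $D=\Ob\cap B_r(p_1)$, with $r$ so small that $D$ is a disk or a half-disk containing no other zero. The restriction of $\omega$ to $\partial D$ is bounded, so the same argument proves \eqref{eq:count} for this $D$. By \eqref{eq:omega}, it becomes
$$
\int_{S_r}\omega\ \le\ -\tfrac12\Theta_1+O(r).
$$
The left side converges as $r\to0$, by \eqref{eq:omega} and Stokes' formula between two radii. Up to $O(r)$, it is the angle by which $e_1$ turns along $S_r$. So the index at $p_1$ is at most $-\Theta_1/4\pi$. This proves the claim and Theorem~A.
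\end{proof}

\end{document}
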